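\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\swapnumbers

\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Not}[equation]{Notation}
\newtheorem{Exa}[equation]{Example}
\newtheorem{Cons}[equation]{Construction}
\newtheorem{Hyp}[equation]{Hypothesis}
\newtheorem{Rec}[equation]{Recollection}
\theoremstyle{definition}
\newtheorem*{Org*}{Organization}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Unit}{\mathbf{1}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
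\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\tristars}{\begin{center}$*\;*\;*$\end{center}}

\begin{document}

\title{Noncrossing partitions and intermediate subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Watatani's realization problem for the noncrossing partition lattices of types $A$ and~$B$, in every rank. Each of them is the lattice of all intermediate subfactors of an irreducible, finite depth inclusion of hyperfinite $\mathrm{II}_1$ factors. The proof classifies the subalgebras of the Frobenius algebra induced along the $n$-fold tensor product of a simple, non-pointed, unitary modular category.
\end{abstract}

\maketitle
\tableofcontents

%------------------------------------------------------------------------------
\section{Introduction}
\label{sec:introduction}

An inclusion $N\subseteq M$ of $\mathrm{II}_1$ factors is \emph{irreducible} if $N'\cap M=\bbC$. When it also has finite index, its intermediate subfactors form a finite lattice $\cat L(N\subseteq M)$. This is a theorem of Watatani \cite{Wat96}, who asked which finite lattices occur.

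Crossed products and fixed point algebras realize all intervals in the subgroup lattices of finite groups, together with their duals. This ties the question to the lattice representation problem of P\'alfy and Pudl\'ak \cite{PP80}, and much of what is known comes from group theory; see \cite{Wat96} \cite{Asc08}. It is harder to control lattices of a different origin. Grossman and Jones \cite{GJ07} and Grossman and Izumi \cite{GI08} studied those arising from certain quadrilaterals of factors. Izumi \cite{Izu00} identified the lattice of a Longo--Rehren inclusion with a lattice of fusion subcategories. Xu \cite{Xu09} used conformal field theory to realize the lattices of height two with an even number of atoms.

Here we realize two classical families of unbounded height. Place the points $1,\ldots,n$ in order on a circle. A partition of these points is \emph{noncrossing} if the convex hulls of its blocks are pairwise disjoint. Ordered by refinement, such partitions form the lattice $\NC(n)$ of Kreweras \cite{Kre72}. It is graded of height $n-1$, and it is not modular when $n\geq 4$. The elements of $\NC(2n)$ which are fixed by the half-turn form Reiner's lattice $\NC^B(n)$ of type~$B$ \cite{Rei97}.

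\begin{Thm}[Realization; Corollary~\ref{Cor:type-A} and Theorem~\ref{Thm:type-B}]
\label{Thm:realization-Intro}
Let $n\geq 2$ and $\Delta=(5+\sqrt 5)/2$. There are irreducible, finite depth inclusions of hyperfinite $\mathrm{II}_1$ factors
\begin{enumerate}[\rm(a)]
\item of index $\Delta^{n-1}$, whose lattice of intermediate subfactors is $\NC(n)$;
\item of index $\Delta^{2n-1}$, whose lattice of intermediate subfactors is $\NC^B(n)$.
\end{enumerate}
\end{Thm}

Noncrossing partitions are familiar in subfactor theory as labels for bases of diagram algebras, as in~\cite{BJ97}. We know of no earlier realization of these lattices by intermediate subfactors, except in height at most two.
\tristars

The inclusions are easy to describe. If $\cat C$ is a unitary braided fusion category, the braiding makes the $n$-fold tensor product a monoidal functor
\[
F\colon \cat C^{\boxtimes n}\longrightarrow \cat C .
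\]
Its right adjoint sends the tensor unit to a Frobenius algebra $A=A(\cat C,n)$, and this algebra determines a subfactor. The construction is known. For $n=2$ it is that of Longo and Rehren \cite{LR95}. For general $n$ it underlies, up to conventions, the multi-interval or Jones--Wassermann subfactors of Kawahigashi, Longo and M\"uger \cite{KLM01} and of Liu and Xu \cite{LX19}.

Every noncrossing partition $\pi$ defines a subalgebra $A_\pi\subseteq A$ by a planar construction. The work lies in showing that there are no others. Call $\cat C$ \emph{simple} if its only fusion subcategories are $\Vect$ and~$\cat C$.

\begin{Thm}[Galois correspondence; Theorem~\ref{Thm:Galois}]
\label{Thm:Galois-Intro}
Let $\cat C$ be a unitary modular category which is simple and not pointed. Then $\pi\mapsto A_\pi$ is an isomorphism from $\NC(n)$ onto the lattice of all subalgebras of $A(\cat C,n)$. If $\pi$ has $r$ blocks, then $A_\pi$ has dimension $\dim(\cat C)^{n-r}$.
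\end{Thm}

The closest earlier results are two. For $n=2$, the theorem is a special case of Izumi's correspondence \cite{Izu00}. If $\cat C$ is instead the symmetric category of representations of a nonabelian finite simple group~$T$, then subalgebras of $A$ correspond to the subgroups of $T^n$ containing the diagonal. By Scott's lemma \cite{Sco80}, these are indexed by \emph{all} partitions of $n$ points. Our proof explains the difference. In both situations a subalgebra is generated by the ``chords'' between two points which it contains. When the braiding is nondegenerate, two crossing chords generate all the chords between their four endpoints.

We do not settle Watatani's problem for arbitrary finite lattices. Nor do we know whether every $\NC(n)$ is an interval in the subgroup lattice of a finite group. We show in Proposition~\ref{Prop:solvable} that for $n\geq 7$ no solvable group will do.

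\begin{Org*}
Section~\ref{sec:dictionary} translates the problem into one about algebras in fusion categories. Section~\ref{sec:induced} describes the algebra $A$ and its planar subalgebras. In Section~\ref{sec:chords} we prove that every subalgebra is generated by chords, and in Section~\ref{sec:Galois} we deduce the Galois correspondence. Section~\ref{sec:lattices} constructs the subfactors and compares their lattices with those of solvable groups.
\end{Org*}

%------------------------------------------------------------------------------
\section{Subalgebras and intermediate subfactors}
\label{sec:dictionary}

Our reference for fusion categories is \cite{EGNO15}. They are always over~$\bbC$, and we suppress associators and unitors. We write $\bar X$ for the dual of an object $X$ of a unitary fusion category, and $d(X)$ for its dimension. A simple object has $d(X)\geq 1$, with equality precisely when it is invertible.

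\begin{Def}
An algebra $(A,\mu,\iota)$ in a unitary fusion category $\cat A$ is \emph{connected} if $\Hom(\Unit,A)$ is one-dimensional. There is then a unique $\epsilon\colon A\to\Unit$ with $\epsilon\iota=\id$. We call $A$ \emph{rigid} if the pairing $\epsilon\mu\colon A\otimes A\to\Unit$ induces an isomorphism $A\cong\bar A$.

A \emph{subalgebra} of $A$ is a subobject which contains the unit and is closed under~$\mu$. The subalgebras form a lattice $\Sub(A)$.
\end{Def}

\begin{Rec}
\label{Rec:realization}
We use three published results.
\begin{enumerate}[\rm(1)]
\item A connected rigid algebra in a unitary fusion category is isomorphic, as an algebra, to a Q-system, that is, to a special C*-Frobenius algebra \cite{CGGH23}.
\item Every unitary fusion category admits a fully faithful unitary tensor functor to the finite index bimodules over the hyperfinite $\mathrm{II}_1$ factor~$N$ \cite{HY00}.
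\item A connected Q-system of finite index $N$-bimodules is of the form $L^2(M)$ for an irreducible finite index inclusion $N\subseteq M$ of $\mathrm{II}_1$ factors. Here $\mu$ is given on bounded vectors by the product of~$M$, and $\epsilon$ by the conditional expectation~$E_N$ \cite{Lon94} \cite{Mas97}.
\end{enumerate}
Thus a connected rigid algebra $A$ in $\cat A$ yields an irreducible inclusion $N\subseteq M$ of hyperfinite $\mathrm{II}_1$ factors. It has finite depth, because $\cat A$ has finitely many simple objects, and its index is~$d(A)$.
\end{Rec}

No involution appears in the definition of $\Sub(A)$. It is known that none is needed; compare the characterization of biprojections in~\cite{Liu16}. We include a proof.

\begin{Prop}
\label{Prop:dictionary}
Let $A$ and $N\subseteq M$ be as in Recollection~\ref{Rec:realization}. Then:
\begin{enumerate}[\rm(1)]
\item The lattices $\Sub(A)$ and $\cat L(N\subseteq M)$ are isomorphic.
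\item Let $B$ be a subalgebra, $X$ a simple object and $s\colon X\to B$ a nonzero morphism. There is a morphism $t\colon \bar X\to B$ with $\epsilon\mu(s\otimes t)\neq 0$.
\end{enumerate}
\end{Prop}

\begin{proof}
Let $M_1$ be the basic construction, acting on $L^2(M)$, and let $\tr$ be its normalized trace. Subobjects of $A$ correspond to projections $p\in N'\cap M_1$. The space of bounded vectors of such a subobject is $P=M\cap pL^2(M)$. The subobject is a subalgebra if and only if $N\subseteq P$ and $PP\subseteq P$. Intermediate subfactors have these properties, so for~(1) it suffices to prove the converse.

Assume $N\subseteq P$ and $PP\subseteq P$. Choose a finite Pimsner--Popa basis $\lambda_1,\ldots,\lambda_m$ of the right $N$-module~$P$, so that $b=\sum_i\lambda_iE_N(\lambda_i^*b)$ for all $b\in P$. Put
\[
\Phi(y)=\sum_i\lambda_i\,y\,\lambda_i^* \qquad (y\in N'\cap M_1).
\]
Expanding one basis in terms of another shows that $\Phi$ does not depend on the basis. Since $(u\lambda_i)_i$ is a basis for every unitary $u\in N$, each $\Phi(y)$ commutes with~$N$. In particular $\Phi(1)\in N'\cap M$ is a scalar $\delta>0$. Likewise $E_M(y)\in N'\cap M$ is a scalar, and therefore
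\[
\tr\Phi(y)=\tr(y)\,\tr\Big(\sum_i\lambda_i^*\lambda_i\Big)=\delta\tr(y).
\]
From $PP\subseteq P$ we get $\lambda_ip=p\lambda_ip$, whence $\Phi(p)=p\Phi(p)p\leq\delta p$. The two sides have the same trace, so they are equal. It follows that $p\Phi(1-p)p=0$, that is, $(1-p)\lambda_i^*p=0$ for every~$i$. Evaluating at the vector $1\in pL^2(M)$ gives $\lambda_i^*\in P$. Hence $P^*=\sum_iN\lambda_i^*\subseteq P$.

Now $P$ commutes with~$p$. Conversely, an element of $M$ commuting with $p$ sends the vector $1$ into $pL^2(M)$, and so lies in~$P$. Thus $P=M\cap\{p\}'$ is a von Neumann algebra. It is a factor because $N'\cap M=\bbC$. This proves~(1).

For~(2), let $W\subseteq P$ be the space of bounded vectors in the image of~$s$. Then $W^*\subseteq P$ defines a subobject of $B$ isomorphic to~$\bar X$, and $E_N(ww^*)\neq0$ for every nonzero $w\in W$.
\end{proof}

%------------------------------------------------------------------------------
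\section{The induced algebra}
\label{sec:induced}

\begin{Hyp}
From now on, $n\geq2$ and $\cat C\neq\Vect$ is a unitary braided fusion category, with braiding $\sigma$ and with its canonical ribbon structure. We put $\cat A=\cat C^{\boxtimes n}$ and $[n]=\{1,\ldots,n\}$. As usual $\dim(\cat C)=\sum_a d(a)^2$, where $a$ runs through the simple objects up to isomorphism.
\end{Hyp}

\begin{Not}
A \emph{tuple} $x=(x_1,\ldots,x_n)$ of objects of $\cat C$ is identified with the object $x_1\boxtimes\cdots\boxtimes x_n$ of~$\cat A$. Tensor products and duals of tuples are taken entrywise. The simple objects of $\cat A$ are the \emph{simple tuples}, those with simple entries. The \emph{support} of $x$ is the set of $i\in[n]$ with $x_i\not\cong\Unit$. We write
\[
F(x)=x_1\otimes\cdots\otimes x_n
\qquad\textrm{and}\qquad
V(x)=\Hom_{\cat C}(F(x),\Unit).
\]
\end{Not}

\begin{Cons}
\label{Cons:A}
Let $\beta_{x,y}\colon F(x\otimes y)\to F(x)\otimes F(y)$ be the shuffle braid in which the strands of $y$ pass over those of~$x$. These isomorphisms make $F\colon\cat A\to\cat C$ a strong monoidal functor. Its right adjoint $I$ is then lax monoidal, so
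\[
A=A(\cat C,n):=I(\Unit)
\]
is an algebra in~$\cat A$. Adjunction identifies $\Hom_{\cat A}(x,A)$ with $V(x)$. The unit of $A$ is $\id_\Unit$, and for $s\in V(x)$ and $t\in V(y)$ the morphism $\mu(s\otimes t)$ is
\[
s\cdot t:=(s\otimes t)\circ\beta_{x,y}\;\in\; V(x\otimes y).
\]

For a subobject $B\subseteq A$, put $V_B(x)=\Hom_{\cat A}(x,B)\subseteq V(x)$. By semisimplicity, subobjects correspond in this way to the families of subspaces which are stable under precomposition with morphisms in each entry. Subalgebras correspond to those families which moreover contain $\id_\Unit$ and are closed under the product.
\end{Cons}

\begin{Rem}[Diagrams]
\label{Rem:diagrams}
We use the graphical calculus of ribbon categories \cite{Tur94}. Let $D$ be a disc with $n$ disjoint arcs marked in order on its boundary; we call them the \emph{sites}. An element of $V(x)$ is represented by a diagram in~$D$, for instance by a single coupon, with a leg labelled $x_i$ ending at site~$i$. The product $s\cdot t$ is obtained by laying the diagram of $t$ on top of that of~$s$, with each leg of $t$ ending just after the corresponding leg of~$s$. So, as a ribbon graph in $D\times[0,1]$, it has $s$ in the lower half and $t$ in the upper half.

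Two operations will recur.
\begin{enumerate}[\rm(a)]
\item If the entry at site $i$ ends in $a\otimes\bar a$, we may \emph{contract at~$i$} by precomposing there with the coevaluation $\Unit\to a\otimes\bar a$. This preserves every family~$V_B$.
\item We may \emph{bend} the $i$-th leg of $s\in V(x)$, by braiding it past the later legs and taking the transpose. This gives a morphism $\hat s\colon\bigotimes_{l\neq i}x_l\to\bar x_i$. The assignment $s\mapsto\hat s$ is a natural linear bijection.
\end{enumerate}
\end{Rem}

\begin{Lem}
\label{Lem:rigid}
The algebra $A$ is connected and rigid, and $d(A)=\dim(\cat C)^{n-1}$.
\end{Lem}

\begin{proof}
We have $\Hom(\Unit,A)=V(\Unit)=\bbC$. Since $F$ is strong monoidal, the morphisms
\begin{equation}
\label{eq:duality}
F(\ev)\,\beta_{x,\bar x}^{-1}\colon F(x)\otimes F(\bar x)\to\Unit ,
\qquad
\beta_{x,\bar x}\,F(\coev)\colon \Unit\to F(x)\otimes F(\bar x)
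\end{equation}
each exhibit $F(\bar x)$ as a dual of $F(x)$. For $s\in V(x)$ and $t\in V(\bar x)$, let $\langle s,t\rangle\in\bbC$ be the result of contracting $s\cdot t$ at every site. The second morphism of~\eqref{eq:duality} identifies this pairing with the composition pairing between $\Hom(F(x),\Unit)$ and $\Hom(\Unit,F(x))$, which is perfect by semisimplicity. As $\langle s,t\rangle=\epsilon\mu(s\otimes t)\circ\coev$, the map $A\to\bar A$ induced by $\epsilon\mu$ is invertible on every isotypic component. Thus $A$ is rigid.

For a simple tuple~$x$, the number $\dim V(x)$ is the multiplicity of $\bar x_n$ in the product $x_1\otimes\cdots\otimes x_{n-1}$. Summing first over~$x_n$, we find
\[
d(A)=\sum_x \dim V(x)\prod_{i=1}^n d(x_i)=\sum_{x_1,\ldots,x_{n-1}}\;\prod_{i=1}^{n-1}d(x_i)^2=\dim(\cat C)^{n-1}. \qedhere
\]
\end{proof}

Proposition~\ref{Prop:dictionary}\,(2) now applies to~$A$. When $x$ is simple, a morphism $x\otimes\bar x\to\Unit$ is nonzero if and only if its composite with the coevaluation is. So we obtain:

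\begin{Cor}
\label{Cor:partner}
Let $B\subseteq A$ be a subalgebra and $x$ a simple tuple. For every nonzero $s\in V_B(x)$ there is a $t\in V_B(\bar x)$ with $\langle s,t\rangle\neq0$. \qed
\end{Cor}

\begin{Def}
For $J\subseteq[n]$, let $A_J\subseteq A$ be the sum of the simple subobjects with support contained in~$J$. It is a subalgebra. For $i\neq j$ we call $A_{ij}:=A_{\{i,j\}}$ a \emph{chord algebra}.

The \emph{chord} $c_{ij}(a)$ is the diagram consisting of a single strand, whose ends are labelled $a$ at site $i$ and $\bar a$ at site~$j$. It defines a morphism to~$A_{ij}$. As $a$ runs through the simple objects, the chords $c_{ij}(a)$ give all the simple subobjects of~$A_{ij}$, and each has multiplicity one.
\end{Def}

\begin{Cons}[Planar subalgebras]
\label{Cons:planar}
Let $\pi\in\NC(n)$. Choose pairwise disjoint topological discs $D_J\subseteq D$, one for each block $J$ of~$\pi$, such that $D_J$ meets $\partial D$ exactly in the sites of~$J$. Consider the span, in each $V(x)$, of the diagrams contained in $\bigcup_JD_J$. This family contains the empty diagram. It is stable under adding a coupon next to a site, and under laying one diagram on another. It therefore defines a subalgebra $A_\pi\subseteq A$.
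\end{Cons}

\begin{Lem}
\label{Lem:planar}
We have $A_{ij}\subseteq A_\pi$ if and only if $i$ and $j$ lie in the same block of~$\pi$. If $\pi$ has $r$ blocks, then $d(A_\pi)=\dim(\cat C)^{n-r}$.
\end{Lem}

\begin{proof}
Let $x_J$ be obtained from $x$ by replacing the entries outside $J$ with~$\Unit$. The part of a diagram lying in $D_J$ can be replaced by one coupon, so $V_{A_\pi}(x)$ is the image of a linear map
\begin{equation}
\label{eq:planar}
\bigotimes_{J\in\pi}V(x_J)\longrightarrow V(x).
\end{equation}
This map is injective. Indeed, for all $X,Y,Z\in\cat C$ the insertion map
\[
\Hom(X\otimes Z,\Unit)\otimes\Hom(Y,\Unit)\longrightarrow\Hom(X\otimes Y\otimes Z,\Unit)
\]
is injective, because the $\Unit$-isotypic part of $Y$ is a direct summand. Some block of $\pi$ consists of consecutive integers, so we may remove it and argue by induction.

The dimension of $A_\pi$ is consequently the product of the numbers $\dim(\cat C)^{|J|-1}$, by the computation in Lemma~\ref{Lem:rigid}. If $i,j$ lie in a block~$J$, their chords can be drawn in~$D_J$. If they lie in different blocks, let $x$ be the tuple of a chord $c_{ij}(a)$ with $a\not\cong\Unit$ simple. The source of \eqref{eq:planar} then has the factor $\Hom(a,\Unit)=0$, so $A_{ij}\not\subseteq A_\pi$.
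\end{proof}

%------------------------------------------------------------------------------
\section{Generation by chords}
\label{sec:chords}

A subalgebra which contains a chord algebra allows legs to be moved along that chord.

\begin{Lem}[Sliding]
\label{Lem:sliding}
Let $i\neq j$ and let $x$ be a tuple. Define $x'$ by
\[
x'_i=x_i\otimes x_j,\qquad x'_j=\Unit,\qquad x'_l=x_l\quad(l\neq i,j).
\]
There is a linear isomorphism $T\colon V(x)\to V(x')$ such that $T(V_B(x))=V_B(x')$ for every subalgebra $B$ containing~$A_{ij}$.
\end{Lem}

\begin{proof}
Let $T(s)$ be the contraction at $j$ of $s\cdot c_{ij}(x_j)$. In the other direction, for $s'\in V(x')$ let $T'(s')\in V(x)$ be the contraction at $i$ of $s'\cdot c_{ji}(x_j)$.

Each of these operations prolongs a leg labelled $x_j$ from one site to the other, above the rest of the diagram. By the zigzag identity, each is precomposition with a framed braid. Hence $T$ and $T'$ are invertible.

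If $B$ contains~$A_{ij}$, then $T(V_B(x))\subseteq V_B(x')$ and $T'(V_B(x'))\subseteq V_B(x)$. These two spaces therefore have the same finite dimension, and the first inclusion is an equality.
\end{proof}

\begin{Cor}
\label{Cor:partition}
Let $B$ be a subalgebra. Write $i\sim j$ if $i=j$ or $A_{ij}\subseteq B$. Then $\sim$ is an equivalence relation on~$[n]$.
\end{Cor}

\begin{proof}
Only transitivity needs an argument. Suppose that $i\sim j\sim k$ with $i,j,k$ distinct. If $x$ is supported in $\{j,k\}$, then $V_B(x)=V(x)$. By Lemma~\ref{Lem:sliding} we get $V_B(x')=V(x')$. Every tuple supported in $\{i,k\}$ is such an~$x'$, so $A_{ik}\subseteq B$.
\end{proof}

We denote the resulting partition of $[n]$ by~$\pi(B)$. Our next aim is to produce chords inside a given subalgebra.

\begin{Lem}
\label{Lem:labels}
Let $B$ be a subalgebra and $i\in[n]$. The objects $x_i$, where $x$ runs through the simple tuples with $V_B(x)\neq0$, are the simple objects of a fusion subcategory of~$\cat C$.
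\end{Lem}

\begin{proof}
This collection contains~$\Unit$, and it is closed under duals by Corollary~\ref{Cor:partner}.

Let $x,y$ be simple tuples and let $s\in V_B(x)$ and $t\in V_B(y)$ be nonzero. Bending their $i$-th legs gives nonzero morphisms $\hat s$ and $\hat t$ with simple targets $\bar x_i$ and~$\bar y_i$. These are split epimorphisms, and so is $\hat s\otimes\hat t$. Now bend the $i$-th leg of $s\cdot t$, which is labelled $x_i\otimes y_i$. As $t$ lies entirely above~$s$, the two diagrams can be pulled apart. The result is thus $\hat s\otimes\hat t$, up to composition with a framed braid on either side. In particular it is an epimorphism onto the dual of $x_i\otimes y_i$.

Let $f\colon z\to x_i\otimes y_i$ be the inclusion of a simple summand. The transpose of $f$ has a nonzero composite with this epimorphism. Hence precomposing $s\cdot t$ with $f$ at site $i$ gives a nonzero element of the family~$V_B$. Decomposing its other entries, we find a simple tuple $w$ with $w_i=z$ and $V_B(w)\neq0$.
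\end{proof}

\begin{Lem}
\label{Lem:minimal}
Let $B$ be a subalgebra, and let $x$ be a simple tuple with $V_B(x)\neq0$ and with support~$J$. Suppose that $k\in J$ and $B\cap A_{J\smallsetminus\{k\}}=\Unit$. Then
\[
d(x_k)=\prod_{l\in J\smallsetminus\{k\}}d(x_l).
\]
\end{Lem}

\begin{proof}
By Corollary~\ref{Cor:partner}, there are $s\in V_B(x)$ and $t\in V_B(\bar x)$ with $\langle s,t\rangle\neq0$. Let $y$ be obtained from $x$ by replacing $x_k$ with~$\Unit$. Let $u\in V_B(y\otimes\bar y)$ be the contraction of $s\cdot t$ at~$k$. It is nonzero, since contracting it at the remaining sites gives $\langle s,t\rangle$. We describe the pairing
\[
u\circ\beta_{y,\bar y}^{-1}\colon F(y)\otimes F(\bar y)\longrightarrow\Unit
\]
in two ways.

First, all simple summands of $y\otimes\bar y$ are supported in $J\smallsetminus\{k\}$. By hypothesis, the morphism $u\colon y\otimes\bar y\to B$ thus factors through the unit of~$B$. Since $y$ is simple, $u$ is a nonzero multiple of $F(\ev)$. By~\eqref{eq:duality}, the transpose $F(y)\to\overline{F(\bar y)}$ of our pairing is an isomorphism.

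Second, the diagram of $u$ consists of $s$ in the lower half of the cylinder and $t$ in the upper half, joined by a single strand at site~$k$. The legs of $y$ belong to $s$, and those of $\bar y$ belong to~$t$. Cutting the joining strand shows that the same transpose factors through~$\bar x_k$.

So the nonzero object $F(y)$ is a retract of the simple object~$\bar x_k$. They are therefore isomorphic, and we conclude by taking dimensions.
\end{proof}

\begin{Hyp}
\label{Hyp:simple}
For the rest of this section, $\cat C$ is simple and not pointed. That is, its only fusion subcategories are $\Vect$ and~$\cat C$, and it has a simple object of dimension greater than one.
\end{Hyp}

\begin{Prop}
\label{Prop:chord-exists}
Every subalgebra $B\neq\Unit$ contains a chord algebra.
\end{Prop}

\begin{proof}
Choose $J\subseteq[n]$ minimal with $B\cap A_J\neq\Unit$, and replace $B$ by $B\cap A_J$. Then every simple tuple $x\not\cong\Unit$ with $V_B(x)\neq0$ has support exactly~$J$. We have $|J|\geq2$, because $A_{\{i\}}=\Unit$ for all~$i$.

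Fix $i\in J$. The fusion subcategory of Lemma~\ref{Lem:labels} is nontrivial, so it is all of~$\cat C$. In particular there is a simple tuple $x$ with $V_B(x)\neq0$ and $d(x_i)>1$.

Suppose that $J\smallsetminus\{i\}$ contained two distinct elements $k$ and~$l$. By the minimality of~$J$, Lemma~\ref{Lem:minimal} applies at both of them. It gives
\[
d(x_k)\geq d(x_i)\,d(x_l)>d(x_l)
\qquad\textrm{and}\qquad
d(x_l)\geq d(x_i)\,d(x_k)>d(x_k),
\]
which is absurd. Hence $J=\{i,j\}$ for some~$j$. Since every simple object $a$ occurs at site~$i$, the subalgebra $B$ contains every chord $c_{ij}(a)$. Thus $B=A_{ij}$.
\end{proof}

\begin{Cor}
\label{Cor:transversal}
Let $B$ be a subalgebra. If $R\subseteq[n]$ meets each block of $\pi(B)$ at most once, then $B\cap A_R=\Unit$.
\end{Cor}

\begin{proof}
If $B\cap A_R$ contained $A_{ij}$, then $i$ and $j$ would be distinct elements of $R$ in the same block. Now apply Proposition~\ref{Prop:chord-exists}.
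\end{proof}

\begin{Thm}
\label{Thm:generation}
Every subalgebra of $A$ is generated by the chord algebras it contains. Consequently, two subalgebras satisfy $B_1\subseteq B_2$ if and only if $\pi(B_1)$ refines~$\pi(B_2)$.
\end{Thm}

\begin{proof}
Let $B'\subseteq B$ be the subalgebra generated by the chord algebras in~$B$. Choose a set $R$ of representatives for the blocks of~$\pi(B)$.

Given a tuple~$x$, apply Lemma~\ref{Lem:sliding} repeatedly, sliding each site outside $R$ to the representative of its block. All chord algebras involved lie in~$B'$. We obtain a tuple $y$ supported in $R$ with
\[
\dim V_B(x)=\dim V_B(y)
\qquad\textrm{and}\qquad
\dim V_{B'}(x)=\dim V_{B'}(y).
\]
By Corollary~\ref{Cor:transversal} we have $B\cap A_R=\Unit=B'\cap A_R$, so $V_B(y)=V_{B'}(y)$. The inclusion $V_{B'}(x)\subseteq V_B(x)$ is therefore an equality for every~$x$.
\end{proof}

%------------------------------------------------------------------------------
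\section{The Galois correspondence}
\label{sec:Galois}

It remains to decide which partitions occur. Recall that $\cat C$ is \emph{modular} if the only objects $a$ with $\sigma_{b,a}\sigma_{a,b}=\id$ for all $b$ are the direct sums of copies of~$\Unit$. We have not used this property so far.

\begin{Prop}
\label{Prop:noncrossing}
Suppose that $\cat C$ is modular, simple and not pointed. Then $\pi(B)$ is noncrossing for every subalgebra $B\subseteq A$.
\end{Prop}

\begin{proof}
Assume that $i<j<k<l$, with $i\sim k$ and $j\sim l$ but $i\not\sim j$. Let $a$ and $b$ be any simple objects. Let $x$ be the tuple with entries $a,b,\bar a,\bar b$ at the sites $i,j,k,l$, and $\Unit$ elsewhere.

Slide $k$ to $i$ and $l$ to~$j$. By Lemma~\ref{Lem:sliding} we have $\dim V_B(x)=\dim V_B(y)$, where $y$ has entries $a\otimes\bar a$ at site~$i$, $b\otimes\bar b$ at site~$j$, and $\Unit$ elsewhere. Corollary~\ref{Cor:transversal} gives $B\cap A_{ij}=\Unit$. Hence
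\[
\dim V_B(x)=\dim\Hom_{\cat A}(y,\Unit)=1.
\]
On the other hand, $V_B(x)$ contains both products
\[
c_{ik}(a)\cdot c_{jl}(b)
\qquad\textrm{and}\qquad
c_{jl}(b)\cdot c_{ik}(a).
\]
These are the two crossings of the two chords. Under the duality isomorphism $V(x)\cong\Hom(a\otimes b,b\otimes a)$ they become $\sigma_{a,b}$ and $\sigma_{b,a}^{-1}$, in some order. As they are proportional, the double braiding $\sigma_{b,a}\sigma_{a,b}$ is a scalar. This holds for all simple $a$ and~$b$.

By the hexagon axioms, the double braiding of $a\otimes\bar a$ with $b$ is then a scalar too. This scalar is~$1$, because $\Unit$ is a summand of $a\otimes\bar a$. By modularity, $a\otimes\bar a$ is a sum of copies of~$\Unit$, and there is only one copy since $a$ is simple. So every simple object is invertible, contrary to our hypothesis.
\end{proof}

\begin{Thm}
\label{Thm:Galois}
Let $\cat C$ be a unitary modular category which is simple and not pointed. The assignments $\pi\mapsto A_\pi$ and $B\mapsto\pi(B)$ are mutually inverse lattice isomorphisms
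\[
\NC(n)\;\cong\;\Sub\big(A(\cat C,n)\big).
\]
If $\pi$ has $r$ blocks, then $d(A_\pi)=\dim(\cat C)^{n-r}$.
\end{Thm}

\begin{proof}
By Theorem~\ref{Thm:generation} and Proposition~\ref{Prop:noncrossing}, the map $B\mapsto\pi(B)$ is an order embedding of $\Sub(A)$ into $\NC(n)$. By Lemma~\ref{Lem:planar} it sends $A_\pi$ to~$\pi$, so it is surjective. The same lemma gives the dimensions.
\end{proof}

\begin{Rem}
For $n\geq4$, none of the three hypotheses on $\cat C$ can be dropped. A proper nontrivial fusion subcategory yields a subalgebra strictly between $\Unit$ and~$A_{12}$. If $\cat C$ is pointed, with group of simple objects $\bbZ/p$, then $\Sub(A)$ is the lattice of all subgroups of $(\bbZ/p)^{n-1}$. If $\cat C$ is the representation category of a nonabelian finite simple group, all partitions occur.
\end{Rem}

%------------------------------------------------------------------------------
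\section{Realizing the lattices}
\label{sec:lattices}

\begin{Exa}[The Fibonacci category]
\label{Exa:Fib}
There is a unitary modular category with two simple objects $\Unit$ and~$\tau$, and with $\tau\otimes\tau\cong\Unit\oplus\tau$; see~\cite{RSW09}. It is simple and not pointed. We have $d(\tau)=(1+\sqrt5)/2$, so its global dimension is $\Delta=(5+\sqrt5)/2$.
\end{Exa}

The next two results, applied to this example, give Theorem~\ref{Thm:realization-Intro}.

\begin{Cor}
\label{Cor:type-A}
Let $\cat C$ be as in Theorem~\ref{Thm:Galois}. There is an irreducible, finite depth inclusion $N\subseteq M$ of hyperfinite $\mathrm{II}_1$ factors with
\[
[M:N]=\dim(\cat C)^{n-1}
\qquad\textrm{and}\qquad
\cat L(N\subseteq M)\cong\NC(n).
\]
\end{Cor}

\begin{proof}
By Lemma~\ref{Lem:rigid}, Recollection~\ref{Rec:realization} applies to $A(\cat C,n)$. Combine Proposition~\ref{Prop:dictionary} with Theorem~\ref{Thm:Galois}.
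\end{proof}

\begin{Thm}
\label{Thm:type-B}
Let $\cat C$ be as in Theorem~\ref{Thm:Galois}. There is an irreducible, finite depth inclusion $N\subseteq M$ of hyperfinite $\mathrm{II}_1$ factors with
\[
[M:N]=\dim(\cat C)^{2n-1}
\qquad\textrm{and}\qquad
\cat L(N\subseteq M)\cong\NC^B(n).
\]
\end{Thm}

\begin{proof}
We work with $2n$ evenly spaced sites, so now $\cat A=\cat C^{\boxtimes 2n}$ and $A=A(\cat C,2n)$. Let $\Gamma=\{1,\gamma\}$, where $\gamma$ is the permutation $i\mapsto i+n$ modulo~$2n$. This group acts on $\cat A$ by unitary tensor functors, by permuting the factors. The equivariantization $\cat A^\Gamma$ is thus a unitary fusion category.

Turning diagrams by half a turn defines natural isomorphisms $V(x)\to V(\gamma x)$. They are the usual cyclic rotations of invariant vectors in a pivotal category, so performing the operation twice gives the identity. They fix the empty diagram. They also preserve products, because the superposition of Remark~\ref{Rem:diagrams} commutes with rotations of the disc. By the Yoneda lemma, they make $A$ an algebra in~$\cat A^\Gamma$.

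This algebra is connected, and $\epsilon$ is equivariant by uniqueness. The forgetful functor $\cat A^\Gamma\to\cat A$ preserves duals and dimensions, and it reflects isomorphisms. Hence $A$ is still rigid in~$\cat A^\Gamma$, of dimension $\dim(\cat C)^{2n-1}$.

The subalgebras of $A$ in $\cat A^\Gamma$ are the $\Gamma$-stable subalgebras of $A$ in~$\cat A$. The half-turn carries $A_{ij}$ to $A_{\gamma i,\gamma j}$, so the isomorphism $B\mapsto\pi(B)$ of Theorem~\ref{Thm:Galois} is $\Gamma$-equivariant. The stable subalgebras therefore form the lattice $\NC(2n)^\Gamma=\NC^B(n)$. We conclude by Recollection~\ref{Rec:realization} and Proposition~\ref{Prop:dictionary}.
\end{proof}
\tristars

We end with the comparison to groups. Since $\NC(n)$ is self-dual \cite{Kre72}, the following statement also excludes duals of intervals.

\begin{Prop}
\label{Prop:solvable}
For $n\geq7$, the lattice $\NC(n)$ is not isomorphic to an interval in the subgroup lattice of a finite solvable group.
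\end{Prop}

\begin{proof}
Suppose that $[H,G]\cong\NC(n)$ with $G$ finite and solvable, and write $0$ for the partition into singletons. After dividing by the core of~$H$, we may choose an abelian normal subgroup $E$ of $G$ which is not contained in~$H$. Let $\pi\neq0$ be the partition corresponding to~$HE$.

The map $K\mapsto K\cap E$ identifies $[H,HE]$ with the lattice of $H$-invariant subgroups of $E$ containing $H\cap E$. That lattice is modular. Now $[0,\pi]$ is the product of the lattices $\NC(|J|)$ over the blocks $J$ of~$\pi$, and $\NC(m)$ is not modular for $m\geq4$. So all blocks have at most three elements, and there are at least three blocks.

If $K,L\in[H,G]$ and $E\leq L$, Dedekind's law gives $KE\cap L=(K\cap L)E$. In terms of partitions,
\[
(\pi\vee\kappa)\wedge\rho=\pi\vee(\kappa\wedge\rho)
\qquad\textrm{for all $\kappa$ and all $\rho\geq\pi$.}
\]
We reach a contradiction by finding $\kappa$ and $\rho$ with $\pi<\rho\leq\pi\vee\kappa$ and $\kappa\wedge\rho=0$.

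Suppose first that some block of $\pi$ is not a cyclic interval. It then separates two points $p,q$ outside it, and these lie in two different blocks. Let $\kappa$ be the atom with block $\{p,q\}$. Passing from $\pi$ to $\pi\vee\kappa$ merges at least three blocks. As $\NC(n)$ is graded by the number of blocks, there is a $\rho$ strictly between $\pi$ and $\pi\vee\kappa$. It does not lie above~$\kappa$, so $\kappa\wedge\rho=0$.

Otherwise, the blocks are cyclic intervals $J_1,\ldots,J_r$, listed in cyclic order, with $r\geq3$. Since $\pi\neq0$ we may assume that $|J_1|\geq2$. Let $\kappa$ have exactly two blocks which are not singletons. One joins the last point of $J_1$ to the first point of~$J_2$, and the other joins the last point of $J_r$ to the first point of~$J_1$. Let $\rho$ be obtained from $\pi$ by merging $J_2$ with~$J_r$. Both partitions are noncrossing, and they have the required properties.
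\end{proof}

%------------------------------------------------------------------------------
\end{document}
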